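\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A short proof that Maximal Tori determine the Weyl Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Garge, the isomorphism classes of maximal tori in a split semisimple group over a finite, global or non-archimedean local field determine the simple factors of its Weyl group.
We give a short proof.
The Coxeter number and the trace of a Coxeter element identify a simple Weyl group, and one additive invariant built from these two numbers detects the simple factors of a product, uniformly in all types.
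\end{abstract}

\maketitle

\section{Introduction.}

How much of a semisimple group over a field $k$ can be recovered from its maximal $k$-tori, when these are given only as abstract tori?
For split groups over the fields of arithmetic, Garge \cite{Ga1} found the answer.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[Theorem \ref{thm:main2}]\label{thm:main}
Let $H_1$ and $H_2$ be split, connected, semisimple groups over a field $k$ which is finite, global, or local non-archimedean.
Assume that each maximal $k$-torus of either group is $k$-isomorphic to a maximal $k$-torus of the other.
Then $W(H_1)\cong W(H_2)$.
More precisely, each simple Weyl group occurs as a factor of $W(H_1)$ and of $W(H_2)$ the same number of times.
\end{thm}

Here a \emph{simple Weyl group} is the Weyl group of an irreducible root system, taken with its reflection representation.
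Thus $B_n$ and $C_n$ give the same simple Weyl group, and there is no other coincidence.
A split adjoint group is determined by its root system, so the theorem has the following consequence, also stated in \cite{Ga1}.

\begin{thm}\label{thm:adjoint}
If in addition $H_1$ and $H_2$ are adjoint, then their simple factors can be paired so that paired factors are either isomorphic or of types $B_n$ and $C_n$ for the same $n$.
\end{thm}

The paper is organized in three steps.
In section 2 we show that the maximal tori of a group determine the set $ch(W)$ of characteristic polynomials of elements of its Weyl group $W$.
In section 3 we introduce the numbers
$$\m_{d,t}(W)=\max_{w\in W}\big\{(t+1)\,\mu_d(w)-\tr(1-w)\big\},$$
where $\mu_d(w)$ is the multiplicity of the eigenvalue $e^{2\pi i/d}$ of $w$.
They depend only on $ch(W)$ and are additive in direct products.
In section 4 we see that, for suitable $d$ and $t$, the number $\m_{d,t}$ equals $1$ on a given simple Weyl group and $0$ on all those below it in a certain total order.
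The theorem follows at once.

The main point in all proofs is that $ch(W)$ determines $W$.
Garge, who notes that the case of finite fields is implicit in work of Larsen and Pink \cite{LP}, proves this with three families of additive maxima, by an induction on the rank in which many small ranks need separate arguments.
A much shorter proof, due to Springer, is included in Garge's thesis \cite{Ga2}.
It recovers the fundamental degrees from $ch(W)$, uses Coxeter elements to split off the factors of largest Coxeter number, analyses a product of such factors type by type through its degrees, and proceeds by induction.

We take the use of additive maxima from Garge, and the use of Coxeter elements for the largest Coxeter number from Springer.
The new ingredient is the term $-\tr(1-w)$, which favours the identity on every factor except the one being counted.
With it there is no need to recover the degrees, to split $ch(W)$, or to examine any product of simple groups.
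The only comparison between types is the observation that the columns of one two-row table are distinct.

The method of section 2 is not new.
In positive characteristic it is the usual application of Lang's theorem.
In characteristic zero it is the cross-section argument of Gille \cite{Gi} and Raghunathan \cite{R}, carried out in the Lie algebra with Kostant's section.
It replaces the Tits lifting, the vanishing of $H^1$ over local fields and the approximation of tori used in \cite{Ga1}.

\section{Galois Theoretic Lemmas.}

Let $k_s$ be a separable closure of $k$ and $\Gamma=\Gal(k_s/k)$.
Let $H$ be a split, connected, semisimple $k$-group, $T_0$ a split maximal torus, $N$ its normalizer and $W=N/T_0$.
We regard $W$ as a group of linear transformations of $X^*(T_0)\otimes\R$, and write $ch(W)$ for the set of characteristic polynomials of its elements.
For a $k$-torus $T$, let $ch(T)$ be the set of characteristic polynomials of the elements of $\Gamma$ acting on the character group $X^*(T)$.
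This set depends only on the $k$-isomorphism class of $T$.

A $k$-torus splits over $k_s$, and split maximal tori are conjugate by rational points (\cite[8.11, 20.9]{B}).
So every maximal $k$-torus of $H$ has the form $aT_0a^{-1}$ with $a\in H(k_s)$.
For any $a\in H(k_s)$, Galois descent shows that $aT_0a^{-1}$ is defined over $k$ if and only if $a^{-1}\sigma(a)\in N(k_s)$ for all $\sigma\in\Gamma$.

\begin{lem}\label{lem:action}
Suppose that $T=aT_0a^{-1}$ is defined over $k$.
Let $\sigma\in\Gamma$, and let $w\in W$ be the class of $a^{-1}\sigma(a)$.
Then $\sigma$ on $X^*(T)$ and $w$ on $X^*(T_0)$ have the same characteristic polynomial.
\end{lem}

\begin{proof}
For $\chi\in X^*(T_0)$ put $\chi_a(y)=\chi(a^{-1}ya)$.
The map $\chi\mapsto\chi_a$ is an isomorphism $X^*(T_0)\to X^*(T)$.
Since $\chi$ is defined over $k$, we have $\sigma(\chi_a)=\chi_{\sigma(a)}=(w\chi)_a$.
\end{proof}

To produce enough tori we use two classical theorems.

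\begin{itemize}
\item (Lang \cite{L}.)
If $G$ is a connected algebraic group over $\F_q$ with Frobenius map $F$, then $a\mapsto a^{-1}F(a)$ maps $G(\overline{\F}_q)$ onto itself.
\item (Kostant \cite[Theorem 8]{K2}; see also \cite[\S2]{Kt}.)
Let $k$ have characteristic zero, and let $e,f$ be the nilpotent members of a principal $\mathfrak{sl}_2$-triple in $\Lie(H)$.
Then every $H(k_s)$-orbit of regular elements of $\Lie(H)\otimes k_s$ meets $S=e+\ker(\ad f)$ in exactly one point.
\end{itemize}

As $H$ is split, the triple can be chosen over $k$, and then $S$ is stable under $\Gamma$.

\begin{lem}\label{lem:tori}
If $k$ is finite, global, or local non-archimedean, then $ch(W)$ is the union of the sets $ch(T)$, where $T$ runs over the maximal $k$-tori of $H$.
\end{lem}

\begin{proof}
Lemma \ref{lem:action} gives $ch(T)\subseteq ch(W)$.
Conversely, let $w\in W$.
By the same lemma, it suffices to find $a\in H(k_s)$ and $\sigma\in\Gamma$ such that $aT_0a^{-1}$ is defined over $k$ and $a^{-1}\sigma(a)$ represents $w$.

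\vskip2mm
\noindent{\bf Case 1.} $k$ has positive characteristic.

The algebraic closure of the prime field in $k$ is a finite field $\F_q$.
Hence some $\sigma\in\Gamma$ induces the Frobenius $F$ on $\overline{\F}_q$.
Being split, the pair $(H,T_0)$ comes from a split pair over $\F_q$.
By Lang's theorem there is $a\in H(\overline{\F}_q)$ such that $a^{-1}F(a)$ lies in $N$ and represents $w$.
The torus $aT_0a^{-1}$ is $F$-stable, so it is defined over $\F_q$, and therefore over $k$.

\vskip2mm
\noindent{\bf Case 2.} $k$ has characteristic zero.

The field $k$ has a cyclic extension of any degree $m$.
Indeed, for a local field take the unramified one.
For a number field take a subfield of the $\ell$-th cyclotomic extension of $k$, where $\ell\equiv1\pmod m$ is a prime unramified in $k$.
So there is a continuous homomorphism $\rho$ from $\Gamma$ onto $\langle w\rangle$.

Let $\Gamma$ act semilinearly on $\Lie(T_0)\otimes k_s$ by $x\mapsto\rho(\sigma)\sigma(x)$.
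By Galois descent the fixed vectors span this space.
Since $k$ is infinite, there is a fixed vector $x$ on which no root vanishes.
Then $x$ is regular semisimple, and its centralizer in $H$ is $T_0$.

As $\sigma(x)=\rho(\sigma)^{-1}x$, the $H(k_s)$-orbit of $x$ is stable under $\Gamma$.
Its unique point $\Ad(a)x$ on $S$ is therefore fixed by $\Gamma$.
This says that
$$\Ad\big(a^{-1}\sigma(a)\big)\,\rho(\sigma)^{-1}x=x\qquad\text{for all }\sigma\in\Gamma.$$
Since the centralizer of $x$ is $T_0$, the element $a^{-1}\sigma(a)$ lies in $N$ and represents $\rho(\sigma)$.
Thus $aT_0a^{-1}$ is defined over $k$, and we take $\sigma$ with $\rho(\sigma)=w$.
\end{proof}

\section{Characteristic Polynomials.}

Let $w$ be an automorphism of finite order of a real vector space.
For $d\ge2$ let $\mu_d(w)$ be the multiplicity of $\zeta_d=e^{2\pi i/d}$ as an eigenvalue of $w$, and put $\tau(w)=\tr(1-w)$.
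The eigenvalues of $w$ have absolute value $1$, so $\tau(w)\ge0$.
For a Weyl group $W$ and an integer $t$, define
$$\m_{d,t}(W)=\max_{w\in W}\big\{(t+1)\,\mu_d(w)-\tau(w)\big\}.$$
This number depends only on $ch(W)$.
Both $\mu_d$ and $\tau$ are additive in direct sums, and the two components of an element of $U_1\times U_2$ can be chosen independently.
Hence
\begin{equation}\label{eq:add}
\m_{d,t}(U_1\times U_2)=\m_{d,t}(U_1)+\m_{d,t}(U_2).
\end{equation}

Now let $X\subset GL(V)$ be a simple Weyl group of rank $n$, with simple reflections $s_1,\dots,s_n$.
The \emph{Coxeter element} $c=s_1\cdots s_n$ is well defined up to conjugacy, and its order is the \emph{Coxeter number} $h=h(X)$.
We write $\tau(X)$ for $\tau(c)$.
We need two textbook facts (\cite[3.5, 3.7 and 3.16--3.19]{H}).

\begin{enumerate}
\item[(a)] The algebra of $X$-invariant polynomials on $V\otimes\C$ is generated by homogeneous polynomials $P_1,\dots,P_n$ of degrees $d_1\le\dots\le d_{n-1}<d_n=h$.
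\item[(b)] We have $\mu_h(c)=1$, and an eigenvector of $c$ for $\zeta_h$ has trivial stabilizer in $X$.
\end{enumerate}

The next lemma is due to Kostant \cite{K1} and Springer \cite{Sp}.
We include the standard proof.

\begin{lem}\label{lem:coxeter}
Let $w\in X$ and $d\ge h$.
If $\mu_d(w)\ne0$, then $d=h$ and $w$ is conjugate to $c$.
\end{lem}

\begin{proof}
Let $wv=\zeta_dv$ with $v\ne0$.
Then $P_j(v)=P_j(wv)=\zeta_d^{d_j}P_j(v)$, so $P_j(v)=0$ unless $d$ divides $d_j$.
The invariants of a finite group separate its orbits, so some $P_j(v)$ is nonzero.
By (a), it follows that $d=h$ and that $P_n$ is the only $P_j$ not vanishing at $v$.

The same applies to an eigenvector $u$ of $c$ for $\zeta_h$.
After rescaling $u$, we therefore have $P_j(u)=P_j(v)$ for all $j$.
Hence $v=gu$ for some $g\in X$.
Now $g^{-1}wg\,u=\zeta_hu=cu$, and (b) gives $g^{-1}wg=c$.
\end{proof}

\begin{lem}\label{lem:table}
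A simple Weyl group $X$ is determined by the pair of integers $(h(X),\tau(X))$.
\end{lem}

\begin{proof}
Write $s_j=1-p_j$, where $p_j(v)=\langle v,\alpha_j^\vee\rangle\alpha_j$ and the $\alpha_j$ are the simple roots.
For distinct indices $j_1,\dots,j_r$ we have
$$\tr(p_{j_1}\cdots p_{j_r})=\langle\alpha_{j_2},\alpha_{j_1}^\vee\rangle\langle\alpha_{j_3},\alpha_{j_2}^\vee\rangle\cdots\langle\alpha_{j_1},\alpha_{j_r}^\vee\rangle .$$
For $r=1$ this is $2$.
For $r=2$ it is the number of lines joining the two vertices in the Dynkin diagram.
For $r\ge3$ it is $0$, because the diagram has no cycles.
Expanding $c=(1-p_1)\cdots(1-p_n)$, we find that $\tau(X)$ is $2n$ minus the total number of lines in the diagram.
Together with the Coxeter numbers (\cite[3.18]{H}), this gives the following table.

\begin{center}
\vskip2mm
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Type & $A_n$ & $B_n,\ C_n$ & $D_n$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
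 & $n\ge1$ & $n\ge2$ & $n\ge4$ & & & & & \\ \hline
$h$ & $n+1$ & $2n$ & $2n-2$ & $6$ & $12$ & $12$ & $18$ & $30$\\
$\tau$ & $n+1$ & $n$ & $n+1$ & $1$ & $4$ & $7$ & $8$ & $9$\\ \hline
\end{tabular}
\vskip2mm
\end{center}

The three classical families satisfy $\tau=h$, $\tau=h/2$ and $\tau=h/2+2$ respectively, the last with $h\ge6$.
So their pairs are all different.
The five exceptional pairs are distinct and satisfy none of these equations.
\end{proof}

\section{Main Result.}

We first treat the Weyl groups, and then return to Theorem \ref{thm:main}.

\begin{thm}\label{thm:weyl}
If $W_1$ and $W_2$ are Weyl groups with $ch(W_1)=ch(W_2)$, then they have the same simple factors with the same multiplicities.
\end{thm}

\begin{proof}
For a simple Weyl group $Y$, let $r_Y$ be its multiplicity in $W_1$ minus its multiplicity in $W_2$.
Suppose that the finite set $\Sigma=\{Y:r_Y\ne0\}$ is not empty.
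Choose $X\in\Sigma$ with $d=h(X)$ as large as possible and, subject to this, with $t=\tau(X)$ as small as possible.

Let $Y\in\Sigma$ and $w\in Y$, and consider $(t+1)\mu_d(w)-\tau(w)$.
It is $0$ for $w=1$, and it is at most $0$ whenever $\mu_d(w)=0$.
By Lemma \ref{lem:coxeter} and (b), we have $\mu_d(w)\neq0$ exactly when $h(Y)=d$ and $w$ is a Coxeter element of $Y$, and then the value is $t+1-\tau(Y)$.
Therefore
$$\m_{d,t}(Y)=\begin{cases}0&\text{if }h(Y)<d,\\ \max\{0,\ t+1-\tau(Y)\}&\text{if }h(Y)=d.\end{cases}$$
If $h(Y)=d$ and $Y\ne X$, then $\tau(Y)\ge t+1$, by Lemma \ref{lem:table} and the choice of $X$.
So $\m_{d,t}$ equals $1$ on $X$ and $0$ on the rest of $\Sigma$.
By \eqref{eq:add},
$$0=\m_{d,t}(W_1)-\m_{d,t}(W_2)=\sum_{Y\in\Sigma}r_Y\,\m_{d,t}(Y)=r_X,$$
which contradicts $X\in\Sigma$.
\end{proof}

\begin{thm}\label{thm:main2}
Let $k$ be finite, global, or local non-archimedean, and let $H_1$ and $H_2$ be split, connected, semisimple $k$-groups whose maximal $k$-tori represent the same $k$-isomorphism classes.
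Then the simple factors of $W(H_1)$ can be matched bijectively with those of $W(H_2)$ so that matched factors are isomorphic.
In particular, $W(H_1)\cong W(H_2)$.
\end{thm}

\begin{proof}
Isomorphic tori have the same set $ch(T)$, so $ch(W(H_1))=ch(W(H_2))$ by Lemma \ref{lem:tori}.
Now apply Theorem \ref{thm:weyl}.
\end{proof}

\begin{rem}
The Weyl groups of types $B_3\times B_3$ and $D_4\times G_2$ both have degrees $2,2,4,4,6,6$; this pair is among the coincidences listed in \cite{Ga2}.
Moreover, all their factors have Coxeter number $6$, and in both groups a Coxeter element has characteristic polynomial $(x^3+1)^2$.
An argument based on these data needs a further step to separate the two groups.
In the proof above they are not exceptional: $\m_{6,1}$ is $0$ for the first and $1$ for the second.
\end{rem}

\begin{rem}
The two extensions of the theorem noted in \cite{Ga1} follow in the same way.
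First, $ch(T)$ depends only on the $k$-isogeny class of $T$, so isogeny may replace isomorphism in the hypothesis.
Second, by \cite{Gi} and \cite{R}, over any field every continuous homomorphism $\Gamma\to W$ arises from a maximal $k$-torus of $H$ as in Lemma \ref{lem:action}.
Hence Lemma \ref{lem:tori}, and with it Theorem \ref{thm:main2}, holds over every field that has cyclic extensions of all degrees.
\end{rem}

\end{document}
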